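\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{result}{Result}

\title{\bf The largest enhancement of the $\bm W$ boson mass\\ in the Georgi-Machacek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A benchmark study of the Georgi-Machacek model found that it raises the $W$ mass by at most 32 MeV when $T=0$. We determine the maximum analytically. For vanishing triplet vacuum expectation value $v_\chi$ the one-loop shift is fully calculable. Its supremum over stable and unitary potentials falls from 48 MeV to 39 MeV as the 5-plet mass $m_5$ grows from 158 to 600 GeV. For $v_\chi\neq0$ we derive a bound on $S$ that holds for every mixing angle, and give explicit points within about 1 MeV of it. For $v_\chi\le30$ GeV, $m_5\ge200$ GeV and a second singlet no lighter than the Higgs boson, the shift due to $S$ is always below 47.1 MeV. We also obtain the optimal bound on $S$ for every inert $(N,N)$ multiplet. Unlike the bi-triplet, a bi-quadruplet reaches the full CDF-II excess with $T=0$ and an unchanged $h\to\gamma\gamma$ width.
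\end{abstract}

\section{Introduction}

The two most precise measurements of the $W$ mass \cite{CDF,CMS} are
\begin{equation}
M_W|_{\rm CDF}=80434\pm9~{\rm MeV},\qquad M_W|_{\rm CMS}=80360\pm10~{\rm MeV}.
\end{equation}
Relative to the Standard Model (SM) value of $80361\pm7$ MeV, the CDF-II excess is $73\pm11$ MeV. The 2022 average formed in Ref.~\cite{Mondal} gave an excess of $50\pm11$ MeV, while CMS sees none. It is therefore useful to know exactly how large a shift a given model can produce.

Heavy new particles act through the oblique parameters \cite{PT}. For $U=0$,
\begin{equation}
\Delta M_W=K\,(-S+2c_W^2T),\qquad K=\frac{\alpha M_W}{4C}=265~{\rm MeV},\qquad C\equiv c_W^2-s_W^2 .
\label{K}
\end{equation}
We use $\alpha^{-1}=137.036$ and $c_W=M_W/M_Z$, so that $K$ agrees with Ref.~\cite{Mondal}. Running couplings would raise $K$ by about 10\%, a higher-order effect.

The Georgi-Machacek (GM) model \cite{GM} has $\rho=1$ at tree level, and the literature disagrees on the shift it allows. Mondal \cite{Mondal} set $T=U=0$, fixed the singlet mass and mixing angle, and found at most 32 MeV for three 5-plet masses. A constrained scan by Du {\em et al.} \cite{Du} found only 1.2 MeV. Larger shifts have been obtained with custodial symmetry breaking \cite{Du,CCY}. Indeed, for $v_\chi\neq0$ the one-loop $T$ parameter diverges and must be fixed by an additional input \cite{GVW,CCY,Chowdhury}. To our knowledge, no analytic bound over the parameter space has been given.

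The mechanism behind a negative $S$ with $T=0$ is due to Georgi, and to Dugan and Randall \cite{DR}: one splits an $SU(2)_L\times SU(2)_R$ multiplet so that its lowest custodial spin is lightest. It is reviewed in Ref.~\cite{PW}. Ref.~\cite{Banta} studies such multiplets under precision, Higgs and unitarity constraints. What we add is the solution of the extremal problem, both at finite momentum and in the presence of a triplet vacuum expectation value (VEV).

Section~\ref{sec:GM} sets up the model and derives two restrictions on its spectrum. Section~\ref{sec:res} contains the bounds and the points that approach them. We conclude in Section~\ref{sec:con}.

\section{The Georgi-Machacek model and its spectrum}\label{sec:GM}

The scalars are a bi-doublet $\Phi$ and a bi-triplet $X$. With $|\Phi|^2={\rm Tr}\,\Phi^\dagger\Phi$ and $|X|^2={\rm Tr}\,X^\dagger X$, the potential is \cite{HKL1}
\begin{align}
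V={}&\tfrac12\mu_2^2|\Phi|^2+\tfrac12\mu_3^2|X|^2+\lambda_1|\Phi|^4+\lambda_2|\Phi|^2|X|^2+\lambda_3{\rm Tr}(X^\dagger XX^\dagger X)+\lambda_4|X|^4\nonumber\\
&-\lambda_5{\rm Tr}(\Phi^\dagger\tau^a\Phi\tau^b){\rm Tr}(X^\dagger t^aXt^b)\nonumber\\
&-\big[M_1{\rm Tr}(\Phi^\dagger\tau^a\Phi\tau^b)+M_2{\rm Tr}(X^\dagger t^aXt^b)\big](UXU^\dagger)_{ab}.
\label{V}
\end{align}
Here $\tau^a$ and $t^a$ are the doublet and triplet generators, and $U$ rotates to the Cartesian basis. The VEVs are $\langle\Phi\rangle=v_\phi{\bf 1}/\sqrt2$ and $\langle X\rangle=v_\chi{\bf 1}$, with $v_\phi^2+8v_\chi^2=v^2=(246.22~{\rm GeV})^2$. We write $c_H=v_\phi/v$ and $s_H=2\sqrt2v_\chi/v$.

The physical scalars are a custodial 5-plet, a triplet and two singlets $h,H$, with $m_h=125$ GeV. The masses and the singlet mass matrix are \cite{HKL1,HKL2}
\begin{align}
m_5^2&=\frac{M_1v_\phi^2}{4v_\chi}+12M_2v_\chi+\tfrac32\lambda_5v_\phi^2+8\lambda_3v_\chi^2,\qquad
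m_3^2=\Big(\frac{M_1}{4v_\chi}+\frac{\lambda_5}2\Big)v^2,\nonumber\\
{\cal M}_{11}^2&=8\lambda_1v_\phi^2,\qquad
{\cal M}_{12}^2=\frac{\sqrt3}2v_\phi\big[4(2\lambda_2-\lambda_5)v_\chi-M_1\big],\nonumber\\
{\cal M}_{22}^2&=\frac{M_1v_\phi^2}{4v_\chi}-6M_2v_\chi+8(\lambda_3+3\lambda_4)v_\chi^2=m_h^2\sin^2\vartheta+m_H^2\cos^2\vartheta,
\label{masses}
\end{align}
where $\vartheta$ is the singlet mixing angle.

Tree-level unitarity of the quartic couplings requires \cite{AK,HKL1}
\begin{gather}
\sqrt{(6\lambda_1-7\lambda_3-11\lambda_4)^2+36\lambda_2^2}+|6\lambda_1+7\lambda_3+11\lambda_4|<4\pi,\nonumber\\
\sqrt{(2\lambda_1+\lambda_3-2\lambda_4)^2+\lambda_5^2}+|2\lambda_1-\lambda_3+2\lambda_4|<4\pi,\nonumber\\
|2\lambda_3+\lambda_4|<\pi,\qquad|\lambda_2-\lambda_5|<2\pi .
\label{unit}
\end{gather}
The first line bounds the eigenvalues of the symmetric matrix with diagonal entries $12\lambda_1$, $14\lambda_3+22\lambda_4$ and off-diagonal entry $6\lambda_2$. It therefore bounds each entry:
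\begin{equation}
\lambda_1<\pi/3,\qquad|\lambda_2|<2\pi/3,\qquad7\lambda_3+11\lambda_4<2\pi .
\label{entries}
\end{equation}
Boundedness from below along the neutral real-triplet and complex-triplet directions gives $\lambda_3+\lambda_4>0$ and $\lambda_3+2\lambda_4>0$.

\paragraph{A sum rule.}
The trilinear couplings drop out of one combination of Eqs.~(\ref{masses}):
\begin{equation}
m_5^2+2{\cal M}_{22}^2-3c_H^2m_3^2=24(\lambda_3+2\lambda_4)v_\chi^2 .
\end{equation}
The $v_\chi=0$ form is well known \cite{LWX}, and related relations are used in Ref.~\cite{DS}. Since $4(\lambda_3+2\lambda_4)=(7\lambda_3+11\lambda_4)-3(\lambda_3+\lambda_4)<2\pi$, we obtain
\begin{equation}
m_5^2+2{\cal M}_{22}^2-12\pi v_\chi^2<3c_H^2m_3^2<m_5^2+2{\cal M}_{22}^2 .
\label{band}
\end{equation}
Thus $m_3$ cannot be varied freely. Take the benchmark of Ref.~\cite{Mondal} with $m_H=150$ GeV, $\sin\vartheta=0.31$, $m_5=800$ GeV and $v_\chi\le30$ GeV. Equation~(\ref{band}) confines $m_3$ to 477--509 GeV, and the choice $m_3=m_5$ makes the potential unbounded below.

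\paragraph{A limit on the 5-plet mass.}
Eliminating $M_1$ gives
\begin{equation}
m_3^2=(2\lambda_2-\tfrac12\lambda_5)v^2-\sqrt{\tfrac23}\,\frac{{\cal M}_{12}^2}{s_Hc_H}.
\end{equation}
Here $2\lambda_2-\frac12\lambda_5=\frac32\lambda_2+\frac12(\lambda_2-\lambda_5)<2\pi$. Let $t=\max(m_3^2-2\pi v^2,0)$, so that $({\cal M}_{12}^2)^2\ge\frac32s_H^2c_H^2t^2$. The singlet matrix has non-negative determinant and ${\cal M}_{11}^2<8\pi c_H^2v^2/3$. Hence ${\cal M}_{22}^2\ge9s_H^2t^2/(16\pi v^2)$, and Eq.~(\ref{band}) gives
\begin{equation}
m_5^2<3c_H^2(2\pi v^2+t)+\frac{3\pi}2s_H^2v^2-\frac{9s_H^2t^2}{8\pi v^2}.
\end{equation}
The $t$-dependent part is at most $2\pi v^2c_H^4/s_H^2$. Therefore
\begin{equation}
m_5^2<2\pi v^2\big(1+s_H^{-2}\big).
\label{m5max}
\end{equation}

\paragraph{The vacuum.}
Our explicit points all have $\lambda_3=M_2=0$. We also allow $X$ to be a real $(N,N)$ multiplet, $N=2j+1$, as in the generalized GM models \cite{LR}; for $N\neq3$ we set $M_1=0$.

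Rotate $\Phi$ to a multiple of the identity and decompose $X$ into custodial spins $J=0,\dots,N-1$. On the component $X_J$ one has $t^aX_Jt^a=[j(j+1)-\frac12J(J+1)]X_J$. With $\lambda_0\equiv2\lambda_2-\frac12j(j+1)\lambda_5$,
\begin{align}
V={}&\tfrac12\mu_2^2|\Phi|^2+\lambda_1|\Phi|^4+\tfrac12\mu_3^2|X|^2+\lambda_4|X|^4\nonumber\\
&+\tfrac12|\Phi|^2\sum_J\Big[\lambda_0+\tfrac14\lambda_5J(J+1)\Big]|X_J|^2-\frac{\sqrt3}4M_1|\Phi|^2X_0 ,
\label{Vred}
\end{align}
where $X_0$ is the normalized singlet component.

The {\em inert} phase has an unbroken symmetry $X\to-X$, so $M_1=M_2=v_\chi=0$. The spin-$J$ masses, which do not depend on the self-couplings of $X$, are then
\begin{equation}
m_{(J)}^2=\mu_3^2+\big[\lambda_0+\tfrac14\lambda_5J(J+1)\big]v^2 .
\label{mJ}
\end{equation}
For $N=3$ these are $m_H^2$, $m_3^2$ and $m_5^2$, with $3m_3^2=m_5^2+2m_H^2$. For $\lambda_5\ge0$, Eq.~(\ref{Vred}) implies
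\[
V-V_{\rm vac}\ge\lambda_1(|\Phi|^2-v^2)^2+\tfrac12\lambda_0(|\Phi|^2-v^2)|X|^2+\lambda_4|X|^4+\tfrac12m_{(0)}^2|X|^2 .
\]
The inert vacuum is therefore the global minimum whenever
\begin{equation}
\lambda_5\ge0,\qquad m_{(0)}^2>0,\qquad\lambda_0^2\le16\lambda_1\lambda_4,\qquad\lambda_1=\frac{m_h^2}{8v^2}.
\label{global}
\end{equation}

\section{Largest new physics contribution to $\Delta M_W$}\label{sec:res}

Let $\langle g\rangle=6\int_0^1dx\,x(1-x)g(x)$ and $D=xy_1+(1-x)y_2$. We need the symmetric functions
\begin{equation}
F(y_1,y_2)=\langle\ln D\rangle=\ln y_2+f(y_1/y_2),\qquad
I_n(y_1,y_2)=\big\langle[x(1-x)/D]^n\big\rangle ,
\end{equation}
where
\begin{equation}
f(r)=-\frac{5(1-r^3)-27r(1-r)+6r^2(r-3)\ln r}{6(1-r)^3}.
\end{equation}
From the integrals, $F$ increases and $I_n$ decreases in each argument. Special values are
\begin{equation}
f(0)=-\tfrac56,\qquad f(\tfrac13)=\tfrac23-\ln3,\qquad f(\tfrac12)=\tfrac{19}6-5\ln2 .
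\label{fvals}
\end{equation}
We treat the simpler inert phase first and then turn on $v_\chi$.

\paragraph{The inert phase at zero momentum.}
Here $X$ neither mixes with $\Phi$ nor couples to fermions. At one loop it affects $M_W$ only through the gauge boson self-energies, since its Higgs tadpole merely rescales $v$. Its mass matrix is custodially symmetric, so $\Pi_{11}=\Pi_{33}$. Thus $T=U=0$ is a prediction, and custodial-breaking counterterms first matter at two loops.

Write $T_L^3=(Q+A)/2$, with $Q$ the charge and $A=T_L^3-T_R^3$. The operator $Q$ preserves $J$, whereas $A$ changes it by one unit:
\[
|\langle J,M|A|J-1,M\rangle|^2=\frac{(J^2-M^2)(N^2-J^2)}{4J^2-1}.
\]
Hence $\Pi_{QA}=0$, and the sums over $M$ give the weights
\begin{equation}
a_J=\tfrac13J(N^2-J^2),\qquad b_J=\tfrac12\sum_MM^2=\tfrac16J(J+1)(2J+1).
\end{equation}
Up to a common divergent constant, the scalar loops are
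\begin{align}
48\pi^2\,\Pi'_{AA}(q^2)&=\sum_{J\ge1}a_J\big\langle\ln[xm_{(J-1)}^2+(1-x)m_{(J)}^2-x(1-x)q^2]\big\rangle,\nonumber\\
48\pi^2\,\Pi'_{QQ}(q^2)&=\sum_{J\ge1}b_J\big\langle\ln[m_{(J)}^2-x(1-x)q^2]\big\rangle .
\label{Pi}
\end{align}
Now $S=4\pi[\Pi'_{AA}(0)-\Pi'_{QQ}(0)]$. The identity $2b_J=(J+1)a_J-Ja_{J+1}$, with $a_N=0$, lets us sum by parts:
\begin{equation}
12\pi S=\sum_{J=1}^{N-1}a_J\Big[f(r_J)+\frac{J-1}2\ln r_J\Big],\qquad r_J=\frac{m_{(J-1)}^2}{m_{(J)}^2}.
\label{Ssum}
\end{equation}
In this form of the Dugan-Randall contribution, every term increases with $r_J$. By Eq.~(\ref{mJ}), $r_J>(J-1)/(J+1)$ for either sign of $\lambda_5$. All these limits are approached together when $\lambda_5>0$ and $m_{(0)}\to0$. This proves the following.

\begin{result}
For an inert $(N,N)$ multiplet with any masses, the greatest lower bound on $S$ is Eq.~(\ref{Ssum}) evaluated at $r_J=(J-1)/(J+1)$, with the logarithm absent for $J=1$. In particular,
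\begin{equation}
-12\pi S<\begin{cases}
5/6,&N=2,\\
5\ln3,&N=3,\\
42\ln2+12\ln3-70/3,&N=4.
\end{cases}
\label{SN}
\end{equation}
These correspond to shifts $-KS$ of $5.9$, $38.6$ and $133$ MeV.
\end{result}

\paragraph{The inert phase with full momentum dependence.}
The extremal spectrum contains a light scalar, so the expansion about $q^2=0$ is not adequate. With inputs $\alpha$, $G_F$ and $M_Z$, the complete oblique shift is \cite{PT,MBL}
\begin{equation}
\frac{\Delta M_W^2}{M_W^2}=\frac{\Pi_{WW}(M_W^2)}{M_W^2}-\frac{c_W^2}{C}\frac{\Pi_{ZZ}(M_Z^2)}{M_Z^2}+\frac{s_W^2}{C}\Big[\Pi'_{\gamma\gamma}(0)+\frac{\Pi_{WW}(0)}{M_W^2}\Big].
\end{equation}
In our case
\[
\Pi_{WW}=\frac{g^2}4(\Pi_{QQ}+\Pi_{AA}),\qquad
\Pi_{ZZ}=\frac{g^2}{4c_W^2}(C^2\Pi_{QQ}+\Pi_{AA}),\qquad
\Pi_{\gamma\gamma}=e^2\Pi_{QQ}.
\]
The $\Pi_{AA}(0)$ terms cancel. Define $P_B(q^2)=[\Pi_{BB}(q^2)-\Pi_{BB}(0)]/q^2$ for $B=Q,A$. Then
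\begin{align}
\Delta M_W=-\frac{4\pi K}{1-C}\big[&P_A(M_Z^2)-CP_A(M_W^2)\nonumber\\
&-CP_Q(M_W^2)+C^2P_Q(M_Z^2)-(1-C)^2P_Q(0)\big].
\end{align}
Expanding the logarithms in Eq.~(\ref{Pi}) and integrating over $q^2$ gives
\begin{gather}
\Delta M_W=\frac K{12\pi}(-12\pi S+R),\label{exact}\\
R=\sum_{n\ge1}\frac{M_Z^{2n}}{n(n+1)}\sum_{J\ge1}\Big[p_na_JI_n(m_{(J-1)}^2,m_{(J)}^2)-q_nb_JI_n(m_{(J)}^2,m_{(J)}^2)\Big],\nonumber\\
p_n=\frac{1-Cc_W^{2n}}{1-C}>1,\qquad q_n=\frac{C(c_W^{2n}-C)}{1-C}\le\frac C2 .\nonumber
\end{gather}
The series converges when no $Z$ decay into the new scalars is open. For $N=3$ this is guaranteed by $m_5\ge\sqrt3M_Z$, because then $m_3\ge M_Z$.

\begin{result}
In the inert GM model, fix $m_5\ge\sqrt3M_Z=158$ GeV. The complete one-loop shift is a strictly decreasing function of $m_H$, and
\begin{equation}
\Delta M_W<\frac K{12\pi}\big[5\ln3+R_0(z)\big],\qquad z=\frac{3M_Z^2}{m_5^2},
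\label{R2}
\end{equation}
where $R_0$ is $R$ at $m_H=0$. For $m_5\le600$ GeV the bound is approached arbitrarily closely by points that satisfy Eq.~(\ref{unit}) and whose vacuum is the global minimum.
\end{result}

To prove this, raise $m_H^2$ at fixed $m_5$, so that $dm_3^2/dm_H^2=2/3$. Both $r_1=m_H^2/m_3^2$ and $r_2=m_3^2/m_5^2$ increase, and so does $S$.

For $N=3$ the weights are $(a_1,a_2)=(\frac83,\frac{10}3)$ and $(b_1,b_2)=(1,5)$. The two $p_n$ terms of $R$ decrease, and the $b_2$ term is constant. Only $-q_nI_n(m_3^2,m_3^2)$ can increase. We compare it with one of the $p_n$ terms, using
\[
-\frac{dI_n}{dm_H^2}=n\Big\langle\frac{[x(1-x)]^n}{D^{n+1}}\,\frac{dD}{dm_H^2}\Big\rangle .
\]
\begin{itemize}
\item If $m_H\le m_3$, the integral $I_n(m_H^2,m_3^2)$ has $D\le m_3^2$ and $dD/dm_H^2\ge\frac23$. It falls at least as fast as $I_n(m_3^2,m_3^2)$.
\item If $m_H\ge m_3$, then $m_5\le m_3$. The integral $I_n(m_3^2,m_5^2)$ has $D\le m_3^2$ and $dD/dm_H^2=\frac23x$. By the symmetry $x\leftrightarrow1-x$ of the weight, it falls at least half as fast as $I_n(m_3^2,m_3^2)$.
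\end{itemize}
Since $\frac12p_na_J>1>q_n$, every order of $R$ decreases. This proves monotonicity, and Eq.~(\ref{R2}) follows by letting $m_H\to0$.

For sharpness, choose
\[
\lambda_3=0,\qquad\lambda_4=0.01,\qquad\mu_3=m_H,\qquad\lambda_5=2\lambda_2=\frac{2(m_5^2-m_H^2)}{3v^2}.
\]
Then $\lambda_0=0$, so Eq.~(\ref{global}) holds. For $m_5\le600$ GeV we have $\lambda_2<1.98$, and the first line of Eq.~(\ref{unit}) is below $12.2<4\pi$. The other three conditions hold with a wide margin. This completes the proof.

Explicitly,
\begin{align}
R_0(z)&=\sum_{n\ge1}\frac{z^n}{n(n+1)}\Big[\frac{16p_n}{(n+2)(n+3)}+\frac{10}3p_nI_n(1,3)-q_n\Big(1+\frac5{3^n}\Big)I_n(1,1)\Big]\nonumber\\
&=0.998z+0.208z^2+0.074z^3+0.034z^4+\dots
\end{align}
The coefficients fall as $n^{-4}$, and $R_0(1)=1.37$. The resulting suprema are:
\begin{center}
\begin{tabular}{l|ccccc}
$m_5$ (GeV)&158&200&300&500&600\\\hline
$\sup\Delta M_W$ (MeV)&48.2&43.7&40.7&39.3&39.1
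\end{tabular}
\end{center}

\paragraph{Nonzero triplet VEV.}
We now work in the setting of Ref.~\cite{Mondal}. We take $T=0$ as a renormalization condition, neglect $U$, and evaluate $S$ at zero momentum. For any other choice of $T$, the bounds below apply to the term $-KS$ in Eq.~(\ref{K}).

For $V=W,Z$, define the increasing function
\begin{equation}
G_V(m^2)=F(M_V^2,m^2)-2M_V^2\langle D^{-1}\rangle=\ln m^2+f(r)-\frac{6r(1-r^2+2r\ln r)}{(1-r)^3},
\end{equation}
where $r=M_V^2/m^2$. Equations (16)--(22) of Ref.~\cite{HKL2} then read
\begin{align}
12\pi S={}&-\ln m_3^2-5\ln m_5^2+\eta_h^2F(m_h^2,m_3^2)+\eta_H^2F(m_H^2,m_3^2)+\tfrac{10}3c_H^2F(m_3^2,m_5^2)\nonumber\\
&+(\kappa_h^2-1)G_Z(m_h^2)+\kappa_H^2G_Z(m_H^2)+s_H^2\big[\tfrac43G_Z(m_5^2)+2G_W(m_5^2)\big].
\label{SGM}
\end{align}
The couplings are
\begin{align*}
\kappa_h&=c_H\cos\vartheta-\sqrt{8/3}\,s_H\sin\vartheta,&\kappa_H&=c_H\sin\vartheta+\sqrt{8/3}\,s_H\cos\vartheta,\\
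\eta_h&=\sqrt{8/3}\,c_H\sin\vartheta+s_H\cos\vartheta,&\eta_H&=\sqrt{8/3}\,c_H\cos\vartheta-s_H\sin\vartheta .
\end{align*}
They obey
\begin{equation}
\kappa_h^2+\kappa_H^2=1+\tfrac53s_H^2,\qquad\eta_h^2+\eta_H^2=1+\tfrac53c_H^2 .
\label{sums}
\end{equation}
At $s_H=\vartheta=0$, Eq.~(\ref{SGM}) reduces to Eq.~(\ref{Ssum}) with $N=3$, which checks the latter.

Let $m_*=\min(m_h,m_H)$, and define
\begin{align}
B(m_3^2)&=\tfrac53c_H^2\ln\frac{m_3^2}{m_5^2}+\big(1+\tfrac53c_H^2\big)f\Big(\frac{m_*^2}{m_3^2}\Big)+\tfrac{10}3c_H^2f\Big(\frac{m_3^2}{m_5^2}\Big)+s_H^2E,\label{B}\\
E&=\tfrac53G_Z(m_h^2)+\tfrac43G_Z(m_5^2)+2G_W(m_5^2)-5\ln m_5^2 .\nonumber
\end{align}

\begin{result}
Let the potential be bounded below and satisfy Eq.~(\ref{unit}). Suppose $0<v_\chi\le55$ GeV and $m_5^2\ge m_*^2+12\pi v_\chi^2$. Then
\begin{equation}
12\pi S>B(\bar m_3^2)-\kappa_H^2\big[G_Z(m_h^2)-G_Z(m_*^2)\big],\qquad
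\bar m_3^2=\frac{m_5^2+2m_*^2-12\pi v_\chi^2}{3c_H^2}.
\label{R3}
\end{equation}
For $m_H\ge m_h$ the $\kappa_H$ term vanishes, and the bound depends only on $m_5$ and $v_\chi$.
\end{result}

For the proof, lower both singlet masses to $m_*$ in the $\eta$ terms of Eq.~(\ref{SGM}). By Eq.~(\ref{sums}), the $\kappa$ terms equal $\frac53s_H^2G_Z(m_h^2)+\kappa_H^2[G_Z(m_H^2)-G_Z(m_h^2)]$. Since $F$ and $G_Z$ are increasing,
\begin{equation}
12\pi S\ge B(m_3^2)-\kappa_H^2\big[G_Z(m_h^2)-G_Z(m_*^2)\big].
\label{step}
\end{equation}
Next, for $m_3\ge m_*$,
\[
\frac{dB}{d\ln m_3^2}>-1+\big(1+\tfrac53c_H^2\big)\Big\langle\frac{xm_3^2}{xm_3^2+(1-x)m_*^2}\Big\rangle\ge\tfrac12\big(\tfrac53c_H^2-1\big)\ge0 .
\]
The last step uses $v_\chi\le55$ GeV. Finally, Eq.~(\ref{band}) and ${\cal M}_{22}^2\ge m_*^2$ give $m_3>\bar m_3$, while the hypothesis on $m_5$ gives $\bar m_3\ge m_*$. This establishes Eq.~(\ref{R3}).

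To see how tight the bound is, take $N=3$ and
\[
\lambda_3=M_2=0,\qquad M_1=4\lambda_0v_\chi,\qquad\lambda_0,\lambda_4,\lambda_5>0,
\]
so that ${\cal M}_{12}^2=0$ and $\vartheta=0$. At fixed $|X|$, Eq.~(\ref{Vred}) is smallest for $X_0=|X|$. With $\mu_2^2$ and $\mu_3^2$ fixed by the VEVs, this gives
\begin{equation}
V-V_{\rm vac}\ge\lambda_1(|\Phi|^2-v_\phi^2)^2+\lambda_4(|X|^2-3v_\chi^2)^2+\tfrac12\lambda_0|\Phi|^2(|X|-\sqrt3v_\chi)^2 .
\end{equation}
The custodial vacuum is thus the global minimum. The masses are
\[
m_3^2=(2\lambda_2-\tfrac12\lambda_5)v^2,\qquad m_5^2=(2\lambda_2+\tfrac12\lambda_5)v_\phi^2,\qquad m_H^2=\lambda_0v_\phi^2+24\lambda_4v_\chi^2 .
\]
Set $m_H=m_h$ and let $\lambda_4\to0^+$. Then Eq.~(\ref{step}) is an equality, with $3c_H^2m_3^2=m_5^2+2m_h^2$. The table compares these points with the bound for $m_H\ge m_h$.
\begin{center}
\begin{tabular}{cc|c|cc}
$m_5$ (GeV)&$v_\chi$ (GeV)&bound (MeV)&attained (MeV)&$(\lambda_2,\lambda_5)$\\\hline
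500&20&34.4&33.6&$(1.50,\,2.72)$\\
550&25&36.6&35.6&$(1.86,\,3.44)$\\
600&25&37.3&--&--\\
800&30&40.8&--&--
\end{tabular}
\end{center}
Both explicit points satisfy Eq.~(\ref{unit}) and exceed 32 MeV. For the last two rows this family violates unitarity, and we claim only the upper bound.

The dependence on $m_5$ can also be removed.

\begin{result}
Let the potential be bounded below and satisfy Eq.~(\ref{unit}). Suppose $m_H\ge m_h$, $m_5\ge200$ GeV and $0<v_\chi\le30$ GeV. Then, for all masses and mixing angles,
\begin{equation}
-KS<\frac K{12\pi}\Big\{5\ln3+s_H^2\Big[\tfrac53\ln\big(1+s_H^{-2}\big)+6.31\Big]\Big\}<47.1~{\rm MeV}.
\label{R4}
\end{equation}
\end{result}

In this range $s_H^2<0.119$, so $s_H^2(\frac{3\pi}2v^2-m_5^2)<2m_h^2$. Equation~(\ref{band}) then gives $m_3^2>m_5^2/3$. Insert this and $f(m_h^2/m_3^2)>-\frac56$ into Eqs.~(\ref{B}) and (\ref{step}). With Eq.~(\ref{fvals}),
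\[
12\pi S>-5c_H^2\ln3+s_H^2\big(E-\tfrac56\big).
\]
Direct evaluation gives $G_Z(m_h^2)>\ln m_h^2-1.693$. Setting $M_V=0$ inside $D$ gives $G_V(m^2)>\ln m^2-\frac56-6M_V^2/m^2$. Since $8M_Z^2+12M_W^2<(380~{\rm GeV})^2$,
\[
-12\pi S<5\ln3+s_H^2\Big[\tfrac53\ln\frac{m_5^2}{m_h^2}+\frac{(380~{\rm GeV})^2}{m_5^2}+0.941\Big].
\]
The bracket is convex in $\ln m_5^2$, so its maximum lies at an end of the allowed range. The upper end, Eq.~(\ref{m5max}), is above 1890 GeV and gives the larger value. There the second term is below $0.041$, and $\frac53\ln(2\pi v^2/m_h^2)<5.324$. This proves the first inequality in Eq.~(\ref{R4}). The bound increases with $s_H^2$, and $v_\chi=30$ GeV gives the second.

\paragraph{The diphoton rate and the bi-quadruplet.}
Experimental constraints cannot invalidate these upper bounds, but they can exclude the points that approach them. In the inert phase, the charged scalars add
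\begin{equation}
\delta{\cal A}=\sum_{J\ge1}b_J\Big(1-\frac{\mu_3^2}{m_{(J)}^2}\Big){\cal A}_0\Big(\frac{m_h^2}{4m_{(J)}^2}\Big),\qquad
{\cal A}_0(\tau)=\frac{\arcsin^2\!\sqrt\tau-\tau}{\tau^2},
\end{equation}
to the SM $h\to\gamma\gamma$ amplitude of about $-6.5$ \cite{Djouadi}. The extremal points of Result~2 have $\delta{\cal A}\gtrsim2$, which the measured rate excludes.

Large shifts nevertheless survive, because $\mu_3$ can be chosen so that $\delta{\cal A}=0$. The following two points have this property, with $\lambda_3=0$.
\begin{center}
\begin{tabular}{c|c|c|ccc|cc|c}
$N$&$m_{(J)}$ (GeV)&$\mu_3$ (GeV)&$\lambda_2$&$\lambda_4$&$\lambda_5$&$-12\pi S$&$R$&$\Delta M_W$ (MeV)\\\hline
3&63, 130, 207&183&$-0.031$&0.5&0.427&4.21&0.40&32\\
4&100, 122, 158, 200&179&$-0.028$&0.3&0.165&9.59&0.99&74
\end{tabular}
\end{center}
The exact $N=4$ spectrum is $m_{(J)}^2=(1,\frac32,\frac52,4)\times10^4~{\rm GeV}^2$. Both points satisfy Eq.~(\ref{global}), have SM tree-level Higgs couplings, and forbid $h$ and $Z$ decays into pairs of new scalars.

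The first point satisfies Eq.~(\ref{unit}). For the second, consider the quartic $2\to2$ amplitudes, whose eigenvalues must be below $8\pi$ in modulus. The $SU(2)_L\times SU(2)_R$ singlet channel is
\[
\begin{pmatrix}24\lambda_1&4N\lambda_2\\4N\lambda_2&4(N^2+2)\lambda_4\end{pmatrix},
\]
which for $N=3$ reproduces the first line of Eq.~(\ref{unit}) at $\lambda_3=0$. At the $N=4$ point its largest eigenvalue is $21.6<8\pi$. The remaining $\Phi\Phi$ and $XX$ channels have diagonal entries $8\lambda_1$ and $8\lambda_4$, with mixing at most $5\lambda_5$. The $\Phi X$ channels are bounded by $4|\lambda_2|+\frac{25}4\lambda_5$. All these eigenvalues are below 3. A bi-quadruplet therefore reproduces the CDF-II central value with a custodially symmetric potential and $T=0$.

None of our explicit points is claimed to fit all data. We have not imposed direct searches, dark matter limits on the lightest inert scalar \cite{LWX}, or Higgs signal strengths for $v_\chi\ne0$. A negative $S$ also lowers the effective weak mixing angle.

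A recent electroweak fit \cite{Gfitter} finds $S=0.01\pm0.07$ and $T=0.02\pm0.05$ for $U=0$, with correlation $0.94$. At $T=0$ this means roughly $S=-0.02\pm0.02$, so it disfavours any large shift. The monotonicity of Eq.~(\ref{Ssum}) turns such a limit directly into a constraint on the spectrum. For example, $S>-0.06$ requires $m_H>0.6\,m_5$ in the inert GM model.

\section{Conclusion}\label{sec:con}

The largest $W$ mass shift of the custodial GM model can be found analytically, because unitarity and stability tie the triplet mass to the 5-plet and singlet masses. The earlier value of 32 MeV is not the theoretical maximum.

In the inert phase no assumption about $T$ or $U$ is needed. The exact one-loop supremum there is 39--48 MeV for $158\le m_5\le600$ GeV. A shift of 32 MeV is compatible with an unchanged diphoton width. With a triplet VEV of up to 30 GeV, $m_5\ge200$ GeV and $m_H\ge m_h$, the contribution of $S$ is always below 47.1 MeV, and explicit stable points reach 35.6 MeV.

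In these domains the minimal model with $T=0$ cannot reach the CDF-II central value. The next multiplet, $(4,4)$, can.

\end{document}
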